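\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sc}{\mathbb{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sign}

\title{Sharp asymptotics in the planar bi-Lipschitz Schoenflies theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 26B35; Secondary 30C35, 52A40}
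\keywords{Bi-Lipschitz extension, conformal map, Kneser--Poulsen theorem}

\begin{document}

\begin{abstract}
Every $L$-bi-Lipschitz embedding of the circle into the plane extends to a homeomorphism of the plane with bi-Lipschitz constant $\frac{2\pi}{9\sqrt3}L^3+O(L)$, and the coefficient of $L^3$ is best possible. When the upper and lower constants are tracked separately, the factor $10^{-25}$ in Kovalev's extension theorem is replaced by its asymptotically optimal value $9\sqrt3/(2\pi)\approx 2.48$, with no loss in the upper constant. We also find the order of the second term, which reflects a trade-off between the Lipschitz constants of the extension and of its inverse.
\end{abstract}

\maketitle

\section{Introduction}

We say that a map $f$ between planar sets is $(L,\ell)$-bi-Lipschitz if
\[
\ell|a-b|\le |f(a)-f(b)|\le L|a-b|
\]
for all $a,b$ in its domain, and $L$-bi-Lipschitz if this holds with $\ell=1/L$.

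By a theorem of Tukia~\cite{Tu,Tu2}, a bi-Lipschitz embedding of the unit circle $\T$ into $\C$ is the restriction of a bi-Lipschitz homeomorphism of $\C$. Daneri and Pratelli~\cite{DP} gave the bound $CL^4$ for the extension from the boundary of a square to the square. Kovalev~\cite[Theorem~1.1]{Ko18} proved that an $(L,\ell)$-bi-Lipschitz embedding of $\T$ has an $(L',\ell')$-bi-Lipschitz extension to the plane with
\begin{equation}\label{Kov}
L'=10^{28}L,\qquad \ell'=10^{-25}\ell^2/L.
\end{equation}
He later obtained linear bounds inside the disk, and showed by a keyhole example that the order $\ell^2/L$ is correct in the whole plane~\cite[Theorem~1.1 and Example~5.1]{Ko19}. What remains is the coefficient of $\ell^2/L$, for which \eqref{Kov} appears to be the best published bound. We determine its asymptotic value. Let
\[
\kappa=\frac{2\pi}{9\sqrt3}=0.403\ldots
\]

\begin{theorem}\label{main}
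Let $f\colon\T\to\C$ be $(L,\ell)$-bi-Lipschitz, let $K=L/\ell$, and let $1\le\lambda\le\sqrt K$. Then $f$ extends to a homeomorphism $F\colon\C\to\C$ such that
\[
\Lip F\le 10^{28}\lambda L,\qquad
\Lip F^{-1}\le \frac1\ell\Big(\kappa K+C\frac{\sqrt K}{\lambda}\Big),
\]
where $C$ is an absolute constant. If $K$ exceeds an absolute constant, then $10^{28}$ can be replaced by $2\cdot10^{14}$.
\end{theorem}

With $\lambda=1$ this retains the value of $L'$ in~\eqref{Kov} and gives
\[
\ell'=\Big(\frac{9\sqrt3}{2\pi}-O(K^{-1/2})\Big)\frac{\ell^2}{L}.
\]
Both terms in the bound for $\Lip F^{-1}$ are needed.

\begin{theorem}\label{sharp}
There are absolute constants $c,C>0$ such that, whenever $K=L/\ell\ge C$, some $(L,\ell)$-bi-Lipschitz embedding $f\colon\T\to\C$ has the following property. If $0<\lambda\le\infty$ and $F$ is a homeomorphism of $\C$ that extends $f$ with $\Lip F\le\lambda L$, then
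\[
\Lip F^{-1}\ge\frac1\ell\Big(\kappa K+c\frac{\sqrt K}{\lambda}-C\Big).
\]
\end{theorem}

In the one-parameter normalization these theorems take a simple form.

\begin{corollary}\label{cubic}
Let $\mathcal M(L)$ be the infimum of the numbers $M$ such that every $L$-bi-Lipschitz embedding $\T\to\C$ extends to an $M$-bi-Lipschitz homeomorphism of $\C$. Then
\[
\mathcal M(L)=\frac{2\pi}{9\sqrt3}\,L^3+O(L),\qquad L\to\infty.
\]
\end{corollary}

The results are asymptotic. We do not compute $C$, so the gain over~\eqref{Kov} is established for large $L/\ell$, and we make no attempt to optimize the numerical factor in $\Lip F$. For quantitative extension from a line and from a separated net, see~\cite{Ko12} and~\cite{DK}.

The mechanism of Kovalev's keyhole example is that almost all of $\T$ can be mapped to the wall of a cavity with a narrow opening. The inverse of any extension must stretch the opening to length about $2\pi$. We show that for $\ell=1$ the opening has width at least about $9\sqrt3/K$; the number $9\sqrt3$ is the perimeter of the convex hull of a cardioid. We then pass a tube of almost this width from the cavity to the outside, and let $F^{-1}$ wrap its cross-sections around the disk at constant speed. On the rest of the plane, estimates up to a constant factor suffice.

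Sections~\ref{confsec} and~\ref{ringsec} provide these estimates in the form of an extension theorem for ring domains. Near the boundary we follow the method of Tukia~\cite{Tu2} and Kovalev~\cite{Ko12,Ko18}, which combines a conformal map with Beurling--Ahlfors averaging~\cite{BA}. Curves of large diameter are treated in \S\ref{largesec}. The width of an opening is estimated in \S\ref{widthsec} by means of the Bezdek--Connelly theorem~\cite{BC}. The tube is constructed in \S\ref{tubesec}, and Theorem~\ref{main} is proved in \S\ref{globalsec}. Theorem~\ref{sharp} and Corollary~\ref{cubic} are proved in \S\ref{concludesec}.

We write $D(a,r)$ for an open disk and $\DD=D(0,1)$. On $\Sc=\R/2\pi\mathbb Z$ the distance from $t$ to $0$ is denoted by $|t|$, and $f(t)$ abbreviates $f(e^{it})$. The letters $c,C$ and the symbols $\lesssim$, $\approx$ refer to positive absolute constants. Derivative bounds are meant almost everywhere. A continuous map of $\C$ that is locally $A$-Lipschitz off finitely many rectifiable curves is $A$-Lipschitz, since almost every line meets these curves in a finite set. This lets us construct $F$ piece by piece.

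\section{Conformal covering of a ring domain}\label{confsec}

Let $V$ be the domain between two disjoint Jordan curves, $\Gamma_0$ inside $\Gamma_1$, and assume that
\begin{equation}\label{close}
\dist(\Gamma_0,\Gamma_1)\le\tfrac1{50}\diam\Gamma_0.
\end{equation}
Let $\Phi$ be a universal covering of $\overline V$ by the strip $0\le\im z\le1$ that is holomorphic in the interior and maps $\R$ onto $\Gamma_0$. Its period equals the modulus of the family of curves joining $\Gamma_0$ to $\Gamma_1$ in $V$. Put $\delta=\dist(\Gamma_0,\Gamma_1)$. A circle of radius between $\delta$ and $25\delta$, centered at a point of $\Gamma_0$ nearest to $\Gamma_1$, meets both curves. So the period is at least $(\log25)/(2\pi)>1/2$, and Bieberbach's inequality gives
\begin{equation}\label{koebe}
\Big|\frac{\Phi''}{\Phi'}(x+iy)\Big|\le\frac4{\min(y,1-y,1/4)}.
\end{equation}
Set
\[
m(x,y)=|\Phi'(x+iy)|,\qquad m(x)=m(x,\tfrac12),\qquad \sigma(x,y)=\int_0^y m(x,t)\,dt.
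\]

\begin{lemma}\label{explicit}
If $0<y\le2/5$, then
\[
\diam\Phi([x-y/4,x+y/4])\ge10^{-9}\,y\,m(x,y).
\]
\end{lemma}

\begin{proof}
By~\cite[Corollary~2.2]{Ko18}, a boundary set $E$ of a simply connected domain that has harmonic measure at least $\omega$ at $\zeta$ satisfies $\diam E\ge\tan^2(\pi\omega/4)\dist(\zeta,E)$. In the upper half-disk with center $x$ and radius $y/4$, the diameter has harmonic measure $1-\frac4\pi\arctan\frac12>\frac25$ at $x+iy/8$. By Koebe's $1/4$ theorem its image has diameter at least $y\,m(x,y/8)/320$. The right side of~\eqref{koebe} is at most $7/y$ for $y\le2/5$, so $m(x,y)\le8^7m(x,y/8)$. Finally, $320\cdot8^7<10^9$.
\end{proof}

The next lemma collects standard facts.

\begin{lemma}\label{standard}
Let $Q$ be a closed rectangle in the strip with sides parallel to the axes, width at most $2/5$, and ratio of sides at most $3$. Let $m_Q=|\Phi'(z_Q)|\diam Q$, where $z_Q$ is the center of $Q$.

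\textup{(a)} If a curve in $Q$ has diameter at least $\frac1{20}\diam Q$, then its image has diameter $\gtrsim m_Q$.

\textup{(b)} Two segments in $\partial Q$ of length at least $\frac1{20}\diam Q$ can be joined through the interior of $Q$ by a curve whose image has length $\lesssim m_Q$.

\textup{(c)} If $0<y\le2/5$ and a curve in the closed strip joins $x\in\R$ to the circle $|z-x|=y/4$, then its image has length $\gtrsim\sigma(x,y)$.
\end{lemma}

\begin{proof}
(a) By Koebe's theorems, $Q$ contains two disks of radius $\approx\diam Q$ whose images are at distance $\gtrsim m_Q$ from each other. The curve is joined to each disk by a family of modulus $\gtrsim1$ in $Q$. If its image had diameter much smaller than $m_Q$, one of the image families would cross a round annulus with a large ratio of radii. This contradicts the conformal invariance of modulus.

(b) In a Jordan domain, a boundary arc of harmonic measure at least $\omega$ at $\zeta$ is joined to $\zeta$ by a hyperbolic ray of Euclidean length at most $C(\omega)$ times the distance from $\zeta$ to the boundary~\cite[Corollary~4.18]{Pom}. Apply this twice in $\Phi(Q)$ with $\zeta=\Phi(z_Q)$.

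(c) For $r=2^{-j}y/4$, $j\ge0$, the curve crosses the annulus $r/2<|z-x|<r$. By~(a) this contributes $\gtrsim r\,m(x,r/2)$ to the length. Sum over $j$ and use~\eqref{koebe}.
\end{proof}

\section{Bi-Lipschitz extension in a ring domain}\label{ringsec}

It is essential below that the constants do not depend on the height $h$.

\begin{proposition}\label{ring}
There is an absolute constant $\epsilon>0$ with the following property. Let $V$ satisfy~\eqref{close}, let $f_j\colon\Sc\to\Gamma_j$ be homeomorphisms for $j=0,1$, and let $A,B,h>0$. Assume that
\begin{enumerate}
\item[(i)] $f_0$ and $f_1$ are $A$-Lipschitz;
\item[(ii)] there is a continuous $\Theta\colon\overline V\to\Sc$, locally $B$-Lipschitz in $V$, with $\Theta\circ f_j=\mathrm{id}$ for $j=0,1$;
\item[(iii)] $\dist(\Gamma_0,\Gamma_1)\ge h/B$;
\item[(iv)] for each $t$ there is a path in $\overline V$ from $f_0(t)$ to $f_1(t)$, of length at most $\epsilon Ah$, along which a real lift of $\Theta$ has increment zero.
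\end{enumerate}
Then there is a homeomorphism $g=(u,v)\colon\overline V\to\Sc\times[0,h]$ such that $g(f_j(t))=(t,jh)$, the map $g$ is locally $CB$-Lipschitz in $V$, and $g^{-1}$ is $10^{11}A$-Lipschitz.
\end{proposition}

\begin{proof}
Implicit constants in this proof do not depend on $\epsilon$. Lift $\Theta\circ\Phi$ to a real function on the strip, and let $\chi_0,\chi_1$ be its restrictions to the lower and upper edges. They are homeomorphisms of $\R$ with the same increment $\pm2\pi$ over a period. Replacing $t$ by $-t$ if necessary, we assume that they increase. We construct $u$ and $v$ on the strip. All steps respect the period, so the result descends to $\overline V$.

\textit{Consequences of the hypotheses.} Let $0<y\le2/5$. Lemma~\ref{explicit} with~(i), and Lemma~\ref{standard}(b) in $[x-y/2,x+y/2]\times[0,2y]$ with~(ii), give
\begin{equation}\label{osc}
10^{-9}A^{-1}y\,m(x,y)\le\chi_0(x+y/4)-\chi_0(x-y/4)\lesssim By\,m(x,y).
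\end{equation}
In $Q_x=[x-1/5,x+1/5]\times[0,1]$, apply Lemma~\ref{standard}(b) to each half of the bottom side and the diagonally opposite half of the top side. By~(ii) and~(iii),
\begin{equation}\label{vert}
|\chi_0(x)-\chi_1(x)|+h\lesssim Bm(x).
\end{equation}
Lemma~\ref{standard}(c), applied to $[x,x+y/4]$ and to a lift of the path in~(iv), yields
\begin{equation}\label{sig}
\sigma(x,y)\lesssim ABy\,m(x,y),\qquad m(x)\lesssim\sigma(x,2/5)\lesssim\epsilon Ah.
\end{equation}
Let $X(x)=\int_0^xm(\xi)\,d\xi$. The lifted path from $\chi_0^{-1}(t)$ ends at $\chi_1^{-1}(t)+i$ and crosses every rectangle $Q_x$ between these points. By Lemma~\ref{standard}(a) and~\eqref{sig},
\begin{equation}\label{hor}
|X(\chi_0^{-1}(t))-X(\chi_1^{-1}(t))|\lesssim\epsilon Ah.
\end{equation}

\textit{The zone $0<y\le2/5$.} Here $m$ stands for $m(x,y)$. Define
\[
u(x,y)=2\int_{-1/4}^{1/4}\chi_0(x+\xi y)\,d\xi .
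\]
This $C^1$ function increases in the directions $(1,\pm4)$. Together with~\eqref{osc} this gives
\begin{equation}\label{ubounds}
|u_y|\le u_x/4,\qquad 2\cdot10^{-9}m/A\le u_x\lesssim Bm.
\end{equation}
Let $\varphi(t)=\min(1,(2-|t|)_+)$ and
\[
w(x,y)=\sup_{\xi\in\R}\varphi\Big(\frac{\xi-x}y\Big)\sigma(\xi,y).
\]
For $|\xi-x|\le2y$ we have $m(\xi,y)\approx m$ and $m\lesssim\sigma(\xi,y)/y\lesssim ABm$. Differentiation shows that each function under the supremum satisfies $|\partial_x|\le\partial_y$ and $m\lesssim\partial_y\lesssim ABm$ where it is positive. These are convex conditions on the gradient, so they pass to $w$. Also $w\lesssim\epsilon Ah$. Moreover, $w\to0$ uniformly as $y\to0$, because $\sigma(\xi,y)\lesssim A(\chi_0(\xi+y/4)-\chi_0(\xi))$. Put
\[
v=\max\Big(\frac{w}{\sqrt\epsilon A},\ \frac{(5y-1)h}3\Big).
\]
The second entry matters only for $y\ge1/5$, where $m\approx m(x)$. For small $\epsilon$ we obtain $v(x,2/5)=h/3$ and, by~\eqref{vert} and~\eqref{sig},
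\begin{equation}\label{vbounds}
|v_x|\le v_y,\qquad m/A\le v_y\lesssim\epsilon^{-1/2}Bm.
\end{equation}

Each level set of $u$ is a graph $x=x(y)$ with $|x'|\le1/4$. Along it $v$ increases from $0$ to $h/3$, at a rate that is locally bounded below. Thus $(u,v)$ is a homeomorphism of the closed zone onto $\R\times[0,h/3]$, locally bi-Lipschitz for $y>0$. Its Jacobian is at least $\frac34u_xv_y$, so its inverse derivative has norm at most $2/u_x+2/v_y\le10^{10}A/m$. This proves the required bounds in this zone. The same construction with $\chi_1$ maps the zone $3/5\le y\le1$ onto $\R\times[2h/3,h]$.

\textit{The zone $2/5\le y\le3/5$.} Here $1/5\le m(x,y)/m(x)\le5$ by~\eqref{koebe}. Regard $a_0=u(\cdot,2/5)$ and $a_1=u(\cdot,3/5)$ as functions of $X$, and let $a_*=\max(a_0,a_1)+\epsilon h$. The derivatives of these three functions lie in an interval $[10^{-10}/A,CB]$. Let $b_0,b_*$ be the inverses of $a_0,a_*$. The value of $a_j$ at $X(x)$ lies between $\chi_j(x-\frac1{10})$ and $\chi_j(x+\frac1{10})$, so \eqref{osc}--\eqref{hor} imply
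\[
0<a_*-a_0\lesssim Bm(x),\qquad 0<b_0-b_*\lesssim\epsilon Ah.
\]
On the region $a_0(X)\le\theta\le a_*(X)$ define
\[
\tau(X,\theta)=\frac12\,\frac{\theta-a_0(X)}{a_*(X)-a_0(X)}+\frac12\,\frac{b_0(\theta)-X}{b_0(\theta)-b_*(\theta)}.
\]
It equals $0$ on the lower graph and $1$ on the upper one. Each summand increases in $\theta$ and decreases in $X$, with the ratio $-\partial_X/\partial_\theta$ in $[10^{-10}/A,CB]$. The first summand gives a lower bound for $\tau_\theta$, and the second for $-\tau_X$. Hence
\[
\tau_\theta\gtrsim\frac1{Bm(x)},\qquad -\tau_X\gtrsim\frac1{\epsilon Ah},\qquad \frac{10^{-10}}A\le-\frac{\tau_X}{\tau_\theta}\lesssim B.
\]
Both $(X,\tau)$ and $(\theta,\tau)$ are therefore locally bi-Lipschitz coordinates that map the region onto $\R\times[0,1]$, and
\[
|d\theta|\lesssim B|dX|+Bm(x)|d\tau|,\qquad |dX|\le10^{10}A|d\theta|+C\epsilon Ah|d\tau|.
\]
Send the point $x+i(2/5+\tau/10)$ to $(u,v)=(\theta,h/3+h\tau/6)$. By~\eqref{vert}, $|du|+|dv|\lesssim B|d\Phi|$. By~\eqref{sig}, for small $\epsilon$,
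\[
|d\Phi|\le5|dX|+m(x)|d\tau|\le5\cdot10^{10}A|du|+A|dv|.
\]
This handles $2/5\le y\le1/2$. For $1/2\le y\le3/5$ use $a_1$ in place of $a_0$. The two maps agree on $y=1/2$, where both equal $(a_*,h/2)$.
\end{proof}

\section{Curves of large diameter}\label{largesec}

Until \S\ref{concludesec}, we scale and reflect so that $f$ is $(K,1)$-bi-Lipschitz and traverses $\Gamma=f(\T)$ counterclockwise. Let $\Omega_e$ be the exterior of $\Gamma$. Note that $2\le\diam\Gamma\le2K$. Inside the disk we always use the following extension.

\begin{theorem}[{Kovalev~\cite[Theorem~1.1]{Ko19}}]\label{disk}
The map $f$ extends to a $(2\cdot10^{14}K,10^{-14})$-bi-Lipschitz homeomorphism of $\overline\DD$ onto $\C\setminus\Omega_e$.
\end{theorem}

\begin{proposition}\label{large}
The map $f$ extends to a homeomorphism $F$ of $\C$ with $\Lip F\le2\cdot10^{14}K$ and $\Lip F^{-1}\lesssim K/\diam\Gamma$.
\end{proposition}

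\begin{proof}
Let $\Delta=\diam\Gamma$. Move $\Gamma$ so that $f(t_\pm)=\pm\Delta/2$ for some $t_\pm\in\Sc$. Both arcs between $t_+$ and $t_-$ have length at least $\Delta/K$. Let $f_0=f$, and let $\Gamma_1$ bound the rectangle $|\re z|\le0.52\Delta$, $|\im z|\le2\Delta$. Then~\eqref{close} holds. Parametrize $\Gamma_1$ counterclockwise by $f_1$, with $f_1(t_\pm)=\pm0.52\Delta$ and with constant speed on each half. This speed is between $\Delta/2$ and $6K$.

The segments $[f(t_\pm),f_1(t_\pm)]$ cut the ring domain $V$ into two Jordan domains. Put $\Theta=t_\pm$ on these segments and $\Theta=f_j^{-1}$ on the two curves. This map into $\Sc$ is $C$-Lipschitz, because $\dist(\Gamma,\Gamma_1)\ge1/25$ and $f(t_\pm)$ is the point of its segment nearest to any given point of $\Gamma$. On the boundary of either Jordan domain, $\Theta$ omits an arc of length $\Delta/K$, so it has a real $CK/\Delta$-Lipschitz lift. McShane's extension of these lifts gives hypothesis~(ii) of Proposition~\ref{ring} with $B=CK/\Delta$. Their boundaries also supply paths of length $\lesssim K$ for~(iv).

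Take $A=6K$ and let $h$ be a large absolute constant, so that (iv) holds. Increase the constant in $B$ so that (iii) holds. Define $F^{-1}=e^{v+iu}$ on $\overline V$, and $F(\xi e^{h+it})=\xi f_1(t)$ for $\xi\ge1$. In the latter region $\|DF\|\le12K$ and $\|DF^{-1}\|\lesssim1$. Theorem~\ref{disk} completes the construction.
\end{proof}

Fix an absolute constant $\Delta_0$ such that Proposition~\ref{large} gives $\Lip F^{-1}\le\kappa K$ whenever $\diam\Gamma\ge\Delta_0$. For bounded $K$, Theorem~\ref{main} follows from~\eqref{Kov}. After a rotation of $\T$ and a translation of $\Gamma$, we may therefore assume in \S\S\ref{widthsec}--\ref{globalsec} that
\begin{equation}\label{standing}
K\text{ is large},\qquad\diam\Gamma\le\Delta_0,\qquad f(t)=0\text{ at }t=0,\qquad\re f\le0.
\end{equation}

\section{The width of an opening}\label{widthsec}

\begin{lemma}\label{hull}
The convex hull $H$ of the disks $\overline D(e^{is},|e^{is}-1|)$, $s\in\Sc$, has support function $3\cos\frac{\pi-\phi}3$, $0\le\phi\le2\pi$. Its perimeter is $P=9\sqrt3$, and $\partial H$ contains the segment with endpoints $(3\pm i\sqrt3)/2$.
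\end{lemma}

\begin{proof}
The support function is the maximum of $\cos(s-\phi)+2\sin(s/2)$ over $0\le s\le2\pi$. With $\alpha=(\pi-s)/2$ and $\beta=s-\phi$, we maximize $2\cos\alpha+\cos\beta$ subject to $2\alpha+\beta=\pi-\phi$. Allow all real $\alpha$. At a critical point either $\beta\equiv\pi-\alpha\pmod{2\pi}$ and the value is at most $1$, or $\beta\equiv\alpha$. So the maximum occurs at $\alpha=\beta=(\pi-\phi)/3$, which is admissible. The perimeter is the integral of the support function, and the one-sided derivatives at $\phi=0$ give the segment.
\end{proof}

Bezdek and Connelly~\cite{BC} proved that if finitely many disks of arbitrary radii are moved in the plane so that no distance between centers decreases, then the area of their union does not decrease. It follows that \emph{the perimeter of their convex hull does not decrease}. Indeed, when all radii are increased by a large number $\xi$, the area of the union is $\pi\xi^2+\xi\cdot(\text{this perimeter})+O(1)$. By approximation the statement holds for bounded infinite families too.

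Let $G\colon\C\to\C$ be a $1$-Lipschitz extension of $f^{-1}\colon\Gamma\to\T$, which exists by Kirszbraun's theorem. Set
\begin{equation}\label{radii}
r_0=\frac{P}{2(K+30)},\qquad R(t)=\max\Big(r_0,\frac{|t|}{100}\Big).
\end{equation}

\begin{lemma}\label{loop}
Suppose that $|f(t)-f(t')|\le2R(t)$. Let $\cL$ be the loop formed by the image of the shorter arc from $t$ to $t'$ and the segment $[f(t'),f(t)]$. Then $|G-e^{it}|\le3R(t)$ on $\cL$, and $\cL$ has winding number zero about $f(s)$ for every $s$ in the arc
\[
J=\{s:|e^{is}-e^{it}|>3R(t)\}.
\]
\end{lemma}

\begin{proof}
We have $|t-t'|\le2\arcsin R(t)\le2R(t)+R(t)^3$, and the bound for $G$ follows. Hence $\cL$ misses the disks
\begin{equation}\label{disks}
D\big(f(s),|e^{is}-e^{it}|-3R(t)\big),\qquad s\in J.
\end{equation}
Their union is connected. Suppose that the winding number on it is nonzero. Then these disks lie in the convex hull of $\cL$, and so in $\{\re z\le0\}$. By~\eqref{standing}, $0\notin J$. This gives $|t|\le5R(t)$, and therefore $R(t)=r_0$.

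Move the center of each disk~\eqref{disks} from $f(s)$ to $e^{is}$. No distance between centers increases. The closed $9r_0$-neighborhood of the convex hull of the moved disks contains $e^{it}H$. By the Bezdek--Connelly theorem, the convex hull of $\cL$ has perimeter at least $P-18\pi r_0$. This perimeter is at most the length of $\cL$, so
\[
P-18\pi r_0\le K(2r_0+r_0^3)+2r_0=P-58r_0+Kr_0^3.
\]
For large $K$ this is false, since $18\pi<57$.
\end{proof}

Fix a finite $K^{-4}$-dense set $E\subset\Sc$ that contains $0$. For $K^{-1/2}\le\delta\le1$ let
\[
\cN_\delta=\bigcup_{t\in E}\overline D\big(f(t),\min(R(t),\delta)\big).
\]
This is a connected neighborhood of $\Gamma$, and on it $G$ stays within $\pi/100$ of $\T$. The boundary $\beta_\delta$ of the unbounded component of $\C\setminus\cN_\delta$ is a connected finite union of circular arcs.

\begin{lemma}\label{outer}
The set $\beta_\delta$ has length $\lesssim\sqrt K$, and $G/|G|$ maps it onto $\T$.
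\end{lemma}

\begin{proof}
Join each arc of $\partial\cN_\delta$ to the center of its disk. The resulting sectors have disjoint interiors: if two radii from different centers crossed, the triangle inequality would put the endpoint of one of them inside the other disk. So the arcs of radius at least $K^{-1/2}$ have total length at most $2\sqrt K\operatorname{area}(\cN_\delta)\lesssim\sqrt K$. If $2\xi\le K^{-1/2}$, the disks with radius in $[\xi,2\xi)$ have $|t|\le200\xi$. Their centers lie on a curve of length $\lesssim K\xi$, so they cover area $\lesssim K\xi^2$ and contribute length $\lesssim K\xi$. A dyadic sum proves the first claim.

Let $U\subset\Omega_e$ be a bounded component of $\C\setminus\cN_\delta$. We claim that $G/|G|$ omits a value on $\partial U$. Suppose not, and fix $p\in U$. Since $p\in\Omega_e$, there is a continuous branch of $\log(z-p)$ on $\Gamma$. Continue it from the center of each disk of $\cN_\delta$ to that disk.

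Consider two intersecting disks with parameters $t,t'$, where $R(t')\le R(t)$. The loop $\cL$ of Lemma~\ref{loop} lies in $\cN_\delta$. Some point of $\partial U$ has $G/|G|=-e^{it}$. On a disk of $\cN_\delta$ containing this point, $G$ is within $1/10$ of $-e^{it}$. That disk therefore misses $\cL$, and its center lies in $f(J)$. Its union with $U$ is connected, so $\cL$ has winding number zero about $p$. Consequently the branches on the two intersecting disks agree. We have obtained a continuous branch of $\log(z-p)$ on $\cN_\delta$. This is impossible by Borsuk's separation criterion, because $\cN_\delta$ separates $p$ from $\infty$. The claim follows.

Suppose that $G/|G|$ also omits a value on $\beta_\delta$. By Tietze's theorem it then extends from $\cN_\delta$, as a map into $\T$, over each of the finitely many components of $(\Omega_e\cup\{\infty\})\setminus\cN_\delta$. This extends the homeomorphism $f^{-1}\colon\Gamma\to\T$ continuously to the topological disk $\overline{\Omega_e}\cup\{\infty\}$, which is impossible.
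\end{proof}

\begin{corollary}\label{escape}
Every point of $\Gamma$ can be joined to the ray $[0,\infty)$ by a path in $\overline{\Omega_e}$ of length $\lesssim\sqrt K$.
\end{corollary}

\begin{proof}
Let $\delta=K^{-1/2}$. Given $t$, choose $z\in\beta_\delta$ with $G(z)/|G(z)|=e^{it}$, and let $f(s)$ be a point of $\Gamma$ nearest to $z$. Then $|z-f(s)|\le\delta$, so $|s-t|\lesssim\delta$. Go from $f(t)$ to $f(s)$ along $\Gamma$, then straight to $z$, and then along $\beta_\delta$ to the ray.
\end{proof}

\section{Construction of a tube}\label{tubesec}

The tube is obtained by thickening a shortest path among thickened obstacles. This device comes from the theory of wire routing; see~\cite{PM,KP}. In general such a tube may overlap itself~\cite{KP}, and we exclude this in Lemma~\ref{visible}.

Let $\Sigma=\Gamma\cup[0,\infty)$ and $q=\Delta_0+2$. The \emph{obstacles} are the open disks $D(f(t),R(t))$, $t\in E$, and the open $r_0$-neighborhood of $[0,\infty)$. By Lemma~\ref{outer} there is $p\in\beta_1$ with $G(p)<0$. It lies on a circle $\partial D(f(t_*),R(t_*))$ with $t_*\in E$ and $|t_*-\pi|\le1/25$.

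There is a path of length $\lesssim\sqrt K$ from $p$ to the line $\re z=-q$ that avoids the obstacles. Namely, follow $\beta_1$ until it first meets the half-strip $\re z\ge0$, $|\im z|\le r_0$. This happens on a horizontal side of the half-strip. Move to the right along that side up to $\re z=1$; all distances to points of $\Gamma$ increase. Then follow the boundary of the convex set $\{\re z\le1,\ |\im z|\le q-1\}$, moving away from the real axis.

Let $\gamma\colon[0,S]\to\C$ be a shortest obstacle-avoiding path from $p$ to the line $\re z=-q$, parametrized by arclength. Thus $1\le S\lesssim\sqrt K$. We may take $\gamma$ in the convex set just mentioned, because the nearest-point projection onto that set preserves avoidance of the obstacles. As usual for shortest paths among finitely many obstacles of this shape, $\gamma$ is a simple $C^1$ curve made of finitely many segments and arcs of obstacle circles. These circles have centers on $\Gamma$ and radii at least $r_0$. The part of $\gamma$ in $\re z\le1-q$ is a horizontal segment, which we continue to the left so that $\gamma$ is defined on $[0,\infty)$.

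Let $k(s)$ be the signed curvature and $d(s)=\dist(\gamma(s),\Sigma)$. The density of $E$ and the description of $\gamma$ give
\begin{equation}\label{clear}
|\gamma(s)-f(t)|\ge R(t)-2K^{-3},\qquad d\ge r_0-2K^{-3},\qquad |k|\le\min\Big(\frac1{r_0},\frac1d\Big).
\end{equation}

\begin{lemma}\label{visible}
If $s_1<s_2$ and the segments from a point $o$ to $\gamma(s_1)$ and $\gamma(s_2)$ miss $\Sigma$, then $|\gamma-o|$ attains its maximum on $[s_1,s_2]$ only at endpoints. Consequently, the map
\[
\nu(s,y)=\gamma(s)+iy\gamma'(s)
\]
is injective on $\{s>0,\ |y|<d(s)\}$.
\end{lemma}

\begin{proof}
Suppose that the maximum is attained at an interior point $s_0$. The piece of $\gamma$ following $s_0$ must be an arc of an obstacle circle whose center $b$ lies on $[o,\gamma(s_0))$. Since $b\in\Sigma$, we have $b\ne o$. Close $\gamma([s_1,s_2])$ by the two segments to $o$, and consider the ray from $b$ directed away from $o$.

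Before $\gamma(s_0)$ the ray is inside an obstacle, and after $\gamma(s_0)$ it is farther from $o$ than the whole loop. It misses the two segments, because a segment from $o$ that meets it contains $b$. So it crosses the loop exactly once, transversally, and the winding number about $b$ is $\pm1$. But $b$ belongs to the unbounded connected set $\Sigma$, which misses the loop. This is a contradiction.

If $o=\nu(s_1,y_1)=\nu(s_2,y_2)$ with $s_1<s_2$ and $|y_j|<d(s_j)$, then $s_1$ and $s_2$ are strict local minima of $|\gamma-o|^2$, since $|k|\le1/d$. The maximum is then interior, which we have excluded.
\end{proof}

The derivatives $\nu_s=(1-ky)\gamma'$ and $\nu_y=i\gamma'$ are orthogonal.

We also need some information near $p$. We have $d(0)\ge1/50$. Indeed, \eqref{clear} applies for $|t|\ge5/2$, while $|p-f(t)|\ge|G(p)-e^{it}|\ge1/2$ for the remaining $t$, and $f(t_*)$ is at distance $|f(t_*)|\ge1.9$ from $[0,\infty)$. Hence $d\ge1/100$ and $|k|\le100$ on $[0,1/100]$. It follows that
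\begin{equation}\label{start}
\begin{aligned}
|\gamma(s)-\gamma(s')|&\ge|s-s'|/2&&\text{for }s,s'\le1/100,\\
|\gamma(s)-p|&\ge1/200&&\text{for }s\ge1/100,
\end{aligned}
\end{equation}
where the second line uses Lemma~\ref{visible} with $o=p$. Put $a=10^{-3}$. On $[0,3a]\times[-a,a]$ the derivative of $\nu$ is within $1/2$ of a fixed rotation, so $\nu$ is $2$-bi-Lipschitz there. We call this restriction the \emph{initial chart}.

Let $M_1,M_2\ge1$ be absolute constants, to be chosen in \S\ref{globalsec}. Until then implicit constants do not depend on them, and $K$ is large in terms of them. Define
\[
\eta=\frac{M_2}{\lambda\sqrt K},\qquad\mu=\frac{M_1\eta}K,\qquad r=r_0-2\mu.
\]
Then $\eta\ge1/K$, the ratio $\mu/r_0\approx M_1\eta$ is small, and $d\ge r+\mu$. The \emph{tube} is
\[
\cT=\{\nu(s,y):a\le s\le S,\ |y|\le W(s)\},\qquad W(s)=r+(2a-s)_+^2+(s-S+a)_+^2.
\]
The two parts where $W>r$ are its \emph{flares}. There $W\le2a^2$ and $d\ge1/100$, so $1-ky\ge1/2$. Everywhere in the tube
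\begin{equation}\label{jac}
\mu/r_0\le1-ky\le2.
\end{equation}
By Lemma~\ref{visible}, $\cT$ is a closed topological disk in $\Omega_e\setminus[0,\infty)$. It lies in the square $Q=[-q,q]^2$ and meets $\partial Q$ exactly in the cross-section $s=S$. The cross-section $s=a$ is its \emph{cap}, and the curves $y=\pm W(s)$ are its \emph{sides}.

On $\cT$ define
\begin{equation}\label{tubemap}
\rho=\eta+\eta\,\frac{s-a}{S-a},\qquad\theta=\pi+(\pi-3\eta+\rho)\frac y{W(s)}.
\end{equation}
This maps $\cT$ homeomorphically onto the trapezoid $\eta\le\rho\le2\eta$, $|\theta-\pi|\le\pi-3\eta+\rho$.

\begin{lemma}\label{tube}
The derivative of $e^{\rho+i\theta}$ on $\cT$ has norm at most $\kappa K+CM_1\eta K$. Its inverse has norm $\lesssim\sqrt K/\eta$.
\end{lemma}

\begin{proof}
By~\eqref{jac}, $|\nabla\rho|\lesssim\eta r_0/\mu\lesssim1$. We have $W'^2=4(W-r)$, and $|\nabla s|\le2$ in the flares. Since $r\le1/8$,
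\[
\Big|\nabla\frac yW\Big|^2\le\frac{1+4W'^2}{W^2}\le\frac{1+16(W-r)}{r^2+2r(W-r)}\le\frac1{r^2}.
\]
The derivative therefore has norm at most $e^{2\eta}(\pi/r+C)$. Now use $\pi/r_0=\kappa(K+30)$ and $r_0/r\le1+CM_1\eta$. In the other direction, $s$ and $y$ are $CS/\eta$-Lipschitz functions of $(\rho,\theta)$, and $\|D\nu\|\le2$.
\end{proof}

\section{Bi-Lipschitz extension to the plane}\label{globalsec}

Let $\Gamma_1$ be the Jordan curve formed by the cap, the sides, and $\partial Q\setminus\cT$. Let $V$ be the ring domain between $\Gamma$ and $\Gamma_1$. Define
\[
\vartheta\colon\Gamma\cup[0,q]\cup\Gamma_1\to\Sc
\]
as follows. Put $\vartheta(f(t))=t$, and $\vartheta=0$ on $[0,q]$. On the cap and the sides let $\vartheta=\theta$. On the two arcs of $\partial Q\setminus\cT$ that meet at $q$, let $\vartheta$ run counterclockwise at constant speed from $-\eta$ to $0$ and from $0$ to $\eta$. Then $f_1=(\vartheta|_{\Gamma_1})^{-1}$ is a counterclockwise parametrization of $\Gamma_1$, and
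\begin{equation}\label{fone}
\Lip f_1\lesssim\sqrt K/\eta,\qquad \operatorname{length}\Gamma_1\lesssim\sqrt K.
\end{equation}
Off the cap, $|\vartheta|\le2\eta$ on $\Gamma_1$.

\begin{lemma}\label{euclid}
The map $\vartheta$ is $CK/M_1$-Lipschitz.
\end{lemma}

\begin{proof}
Recall that $K/M_1=\eta/\mu\ge1$. Pairs of points at distance $\gtrsim1$ can be ignored. On $\Gamma\cup[0,q]$ the map is $\pi/2$-Lipschitz by~\eqref{standing}, and on $[0,q]\cup(\partial Q\setminus\cT)$ it is clearly $C$-Lipschitz. The flares are at distance $\gtrsim1$ from $\Sigma$, as is $\partial Q$ from $\Gamma$. If $z$ lies on a side but not in a flare, then~\eqref{clear} gives
\[
|z-f(t)|\ge\mu+R(t)-r_0,\qquad|\vartheta(z)-t|\le2\eta+100R(t)\lesssim\eta+R(t)-r_0.
\]
Also $\dist(z,[0,q])\ge\mu$. It remains to consider $z,z'\in\Gamma_1$.

Suppose that $z$ is on the cap. By~\eqref{start}, either $|z-z'|\gtrsim1$ or $z'$ lies in the initial chart. In that chart the cap is a segment of length $\approx1$ which meets the sides at nearly right angles, and $|\vartheta(z)-\vartheta(z')|\lesssim|z-z'|$ by~\eqref{tubemap}.

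If neither point is on the cap, then $|\vartheta(z)-\vartheta(z')|\le4\eta$, so we may assume $|z-z'|<\mu/4$. If one point is on $\partial Q$, the other is on $\partial Q$ or on the adjacent straight flare, and again the Lipschitz ratio is $\lesssim1$.

Finally, let $z=\nu(s,y)$ and $z'=\nu(s',y')$ lie on the sides. Each point of $D(z,\mu/4)$ has a nearest point on $\gamma$, at distance less than $W(s)+\mu/4$. By~\eqref{start} this nearest point is not $p$. Since $d\ge r+\mu$ everywhere and $d\ge1/200$ near the flares, the disk lies in the image of the region of Lemma~\ref{visible}, and~\eqref{jac} holds on it. Thus $|y-y'|\le|z-z'|$, so the points are on the same side. Also $|s-s'|\le(r_0/\mu)|z-z'|$. Hence
\[
|\vartheta(z)-\vartheta(z')|\lesssim\eta|s-s'|\lesssim|z-z'|.\qedhere
\]
\end{proof}

A Lipschitz map into a circle need not extend with a comparable constant. The choice of $p$ is what makes this possible here.

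\begin{lemma}\label{lift}
The map $\vartheta$ extends to a continuous $\Theta\colon\overline V\to\Sc$ that is locally $CK/M_1$-Lipschitz in $V$ and has a lift with values in $[0,2\pi]$ on $\overline V\setminus[0,q]$. Moreover, $V$ satisfies~\eqref{close}.
\end{lemma}

\begin{proof}
Let $\alpha$ be the arc that runs from $\gamma(a)$ back along $\gamma$ to $p$, and then along the radius $[p,f(t_*)]$ until it first meets $\Gamma$. It lies within $1/25$ of $f(t_*)$, which proves~\eqref{close}.

If $z$ is on the radius and $s\ge a$, then $|z-\gamma(s)|\ge|z-p|$, because $\gamma$ avoids $D(f(t_*),R(t_*))$. So $|z-\gamma(s)|\ge|p-\gamma(s)|/2\ge a/4$. By~\eqref{start}, the bound $|z-\gamma(s)|\ge a/4$ also holds for $z\in\gamma([0,a])$ and $s\ge3a/2$. For $a\le s\le3a/2$ we have $W(s)\ge a^2/4$ and can use the initial chart. Since $W\le2a^2$, it follows that $\alpha$ is a crosscut of $V$, and that all points of $\Gamma_1$ within some absolute distance $c$ of $\alpha$ lie on the middle half of the cap. The points of $\Sigma$ within distance $c$ of $\alpha$ are close to $f(t_*)$. Therefore
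\begin{equation}\label{nearcut}
|\vartheta(z)-\pi|\le\pi/2\quad\text{whenever }\dist(z,\alpha)\le c.
\end{equation}

Slit $V$ along $[0,q]$. On the boundary of the slit domain, lift $\vartheta$ to values in $[0,2\pi]$, with $0$ on the upper edge of the slit and $2\pi$ on the lower edge. Consider a path in the slit domain between two boundary points. If their values differ by at most $2\pi-1$, the difference is at most $2\pi$ times their distance in $\Sc$, and Lemma~\ref{euclid} applies. Otherwise one value is below $1$ and the other is above $2\pi-1$. Then $\alpha$ separates the endpoints, and the path has length at least $c$ by~\eqref{nearcut}.

Thus the lift is $CK/M_1$-Lipschitz for the inner metric of the slit domain. Extend it by McShane's formula in this metric, truncate to $[0,2\pi]$, and reduce modulo $2\pi$. Continuity at the boundary follows by comparing each point with a nearest boundary point.
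\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We work under~\eqref{standing} and apply Proposition~\ref{ring} with
\[
f_0=f,\qquad A=\lambda K,\qquad B=CK/M_1,\qquad h=\eta.
\]
Hypothesis~(ii) is Lemma~\ref{lift}, and (iii) holds because $\dist(\Gamma,\Gamma_1)\ge\mu$.

For~(iv), follow the path of Corollary~\ref{escape} from $f(t)$ until it first meets $\Gamma_1\cup[0,q]$, and if necessary continue along $[0,q]$ to $\Gamma_1$. The increment of $\Theta$ is at most $2\pi$ in absolute value. Moving along $\Gamma_1$ until this increment is cancelled brings us to $f_1(t)$. The total length is $\lesssim\sqrt K$. Since $Ah=M_2\sqrt K$ and $\sqrt K/\eta=A/M_2$, both (iv) and, by~\eqref{fone}, (i) hold when $M_2$ is large.

Let $(u,v)$ be the resulting map, and let $\psi(u)=\min(2\eta,\max(\eta,3\eta-|u|))$. Define
\[
F^{-1}=\exp\Big(\frac{v\,\psi(u)}\eta+iu\Big)\ \text{ on }\overline V,\qquad F^{-1}=e^{\rho+i\theta}\ \text{ on }\cT.
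\]
These formulas agree on the cap and the sides. Together they map $Q\cap\overline{\Omega_e}$ homeomorphically onto the annulus $1\le|z|\le e^{2\eta}$. Put $F^{-1}(\xi z)=\xi F^{-1}(z)$ for $z\in\partial Q$ and $\xi\ge1$, and use Theorem~\ref{disk} inside $\Gamma$. This defines a homeomorphism $F$ of $\C$ that extends $f$.

The map $(u,v)\mapsto(u,v\psi(u)/\eta)$ is locally $3$-bi-Lipschitz. On $\partial Q$ the speed of $F^{-1}$ lies between $c\eta$ and $C$. With Lemma~\ref{tube} we obtain the following bounds at corresponding points:
\[
\begin{array}{c|c|c}
\text{region}&\|DF\|&\|DF^{-1}\|\\ \hline
\text{inside }\Gamma&2\cdot10^{14}K&10^{14}\\
V&3\cdot10^{11}\lambda K&CK/M_1\\
\cT&C\lambda K/M_2&\kappa K+CM_1M_2\sqrt K/\lambda\\
\C\setminus Q&C\lambda K/M_2&C
\end{array}
\]
Choose $M_1\ge C/\kappa$ and $M_2\ge C$. For large $K$ the table gives the theorem with the factor $2\cdot10^{14}$. The remaining cases were settled in \S\ref{largesec}.
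\end{proof}

\section{Sharpness and conclusion}\label{concludesec}

The example below refines the keyhole of~\cite[Example~5.1]{Ko19}. Its outer wall is $\partial H$, which produces the constant $\kappa$. A zigzag corridor between the cavity and the opening produces the second term.

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $n$ be large, and set
\[
b=10^{-3},\qquad t_0=\frac P{2n},\qquad t_1=t_0+\frac b{\sqrt n}.
\]
Let $\varphi$ be linear on $[t_0,t_1]$, with $\varphi(t_0)=3/2-\cos t_0$ and $\varphi=0$ on $[t_1,\pi]$. Put $x(t)=\cos t+\varphi(|t|)$. Let $Y$ be the trapezoidal function that is supported on $[1.3,1.4]$ and equals $b$ on $[1.31,1.39]$. Let $Z$ be a piecewise linear function supported in $[1.32,1.38]$, with $|Z|\le2b$ and $|Z'|\le b\sqrt n$, that alternates between the values $\pm2b$ at least $c\sqrt n$ times. Define
\[
f(t)=x(t)-i\sin t+i\big(Z(x(t))-Y(x(t))\sgn t\big),\qquad t_0\le|t|\le\pi.
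\]
Thus $f(t)=e^{-it}$ for $|t|\ge t_1$, and the arcs $t_0\le|t|\le t_1$ go to the two banks of a corridor. The banks end at the endpoints of the segment
\[
I=[3/2-i\sin t_0,\ 3/2+i\sin t_0]\subset\partial H.
\]
For $|t|\le t_0$ let $f$ traverse the rest of $\partial H$ at constant speed.

\textit{The bi-Lipschitz constants.} The speed of $f$ is at most $n$, and its image has diameter at most $6$. Hence $f$ is $(n+C)$-Lipschitz on $\T$. We claim that
\begin{equation}\label{lower}
|f(t)-f(s)|\ge(1-C/n)|e^{it}-e^{is}|.
\end{equation}

First let $|t|,|s|\ge t_0$. Since $\cos$ and $\varphi$ are both nonincreasing, $|x(t)-x(s)|\ge|\cos t-\cos s|$. This proves~\eqref{lower} unless, say, $x(t)\in[1.3,1.4]$. In that case there are three possibilities.
\begin{itemize}
\item If $|s|\ge t_1$, the identity $|x-e^{is}|^2=(x-1)^2+x|1-e^{is}|^2$ gives
\[
|f(t)-f(s)|\ge|1-e^{is}|+1/50-3b-t_1\ge|e^{it}-e^{is}|.
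\]
\item If both points are on the same bank, then $|x(t)-x(s)|\ge|t-s|$.
\item Suppose they are on opposite banks. If $Z$ vanishes at both $x(t)$ and $x(s)$, then $Y$ only increases the distance. Otherwise either $|x(t)-x(s)|\ge n^{-1/2}$, or $Y=b$ at both points and the imaginary parts differ by at least $b$. In both cases the distance exceeds $2t_1$.
\end{itemize}

Now let $|t|\le t_0$, so that $f(t)\in\partial H$. If $|s|\ge t_1$, then $|f(t)-f(s)|\ge\max(1/2,|1-e^{is}|)$ by the definition of $H$ and the inclusion $D(0,3/2)\subset H$. Since $|e^{it}-e^{is}|\le|1-e^{is}|+t_0$, we get~\eqref{lower}. If $|s|\le t_1$, we may assume $|f(t)-f(s)|<2t_1$. When the two points are near $I$ on opposite sides of the real axis, their distance is at least $|\sin t|+|\sin s|\ge(1-t_1^2)|t-s|$. Otherwise they are joined by a subarc of length $\lesssim|f(t)-f(s)|$, because $\partial H$ is a fixed convex curve and the banks meet it at nearly right angles. The speed on this subarc is at least $\sqrt n$. This completes the proof of~\eqref{lower}.

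\textit{The obstruction.} The Jordan domain $U$ bounded by $I$ and $f(\{|t|\ge t_0\})$ lies in the exterior of $f(\T)$. A path in $\overline U$ from the unit circle to $I$ passes through the corridor, where its imaginary part alternates at least $c\sqrt n$ times between values above $b/2$ and below $-b/2$. So its length is $\gtrsim\sqrt n$.

Let $F$ be any homeomorphic extension of $f$. The arc $\alpha=F^{-1}(I)$ lies in $|z|\ge1$. Together with the arc $\{e^{it}:|t|\ge t_0\}$ it bounds the domain $F^{-1}(U)$, which does not contain $0$. Hence the argument along $\alpha$ runs from $t_0$ to $2\pi-t_0$. A radial segment from the left half of $\T$ to its first point on $\alpha$ is mapped into $\overline U$. Its length is therefore at least $\delta=c\sqrt n/\Lip F$. It follows that $\alpha$ has length at least $2\pi-2t_0+\pi\delta$, while $I$ has length at most $2t_0$. Thus
\[
\Lip F^{-1}\ge\frac{2\pi-2t_0+\pi\delta}{2t_0}\ge\kappa n-1+\frac{c\,n^{3/2}}{\Lip F}.
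\]
Finally, multiply $f$ by $\ell/(1-C/n)$, and take $n=K-C'$ with $C'$ a sufficiently large absolute constant. The resulting map is $(L,\ell)$-bi-Lipschitz and has the required property.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cubic}]
Here $K=L^2$. Theorem~\ref{main} with $\lambda=L$ gives $\Lip F^{-1}\le\kappa L^3+CL$ and $\Lip F\le10^{28}L^2$, and the latter is below $\kappa L^3$ for large $L$. Theorem~\ref{sharp} with $\lambda=\infty$ gives $\mathcal M(L)\ge\kappa L^3-CL$.
\end{proof}

Our methods do not determine the best coefficient that is valid for all values of $L$ at once. The trivial bound $\mathcal M(L)\ge L$ shows that it is at least $1$.

\begin{question}
What is $\sup_{L\ge1}\mathcal M(L)/L^3$? Does $(\mathcal M(L)-\kappa L^3)/L$ converge as $L\to\infty$?
\end{question}

\end{document}
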